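\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\let\eps=\varepsilon

\begin{document}

\title[Two-parameter families of Diophantine triples revisited]
{A short reduction for two-parameter families of uniquely extendable
Diophantine triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$, $K$ be positive integers and $\eps\in\{\pm1,\pm2\}$. Cipu, Fujita
and Mignotte showed, by reduction to a finite computation, that the
$D(\eps^2)$-triple $\{K,A^2K+2\eps A,(A+1)^2K+2\eps(A+1)\}$ lies in only one
$D(\eps^2)$-quadruple. We give a short self-contained proof of such a
reduction. It uses no quoted approximation theorem, no quoted bound for linear
forms in logarithms and no computer, and it leaves less than a tenth as many
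cases. We do not eliminate the final computation, whose outcome is quoted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

For an integer $n$, a $D(n)$-tuple is a set of positive integers in which
$uv+n$ is a square for all distinct members $u$, $v$. If $ab+\eps^2=r^2$ with
$\eps\in\{\pm1,\pm2\}$ and $r>0$, then $\{a,b,a+b+2r\}$ is a
$D(\eps^2)$-triple, and it is extended to a quadruple by
$d_+=4\eps^{-2}r(a+r)(b+r)$. This extension is called \emph{regular}. We are
concerned with the following result.

\begin{thm}[Cipu, Fujita and Mignotte \cite{CFM}]\label{thm:main}
Let $A$, $K$ be positive integers and $\eps\in\{\pm1,\pm2\}$. If
$\{K,A^2K+2\eps A,(A+1)^2K+2\eps(A+1),d\}$ is a $D(\eps^2)$-quadruple, then
\[
d=d_+=4\eps^{-2}(AK+\eps)\bigl((A+1)K+\eps\bigr)
\bigl(A(A+1)K+(2A+1)\eps\bigr).
\]
\end{thm}

Multiplying a quadruple by $2$ replaces $(K,\eps)$ with $(2K,2\eps)$, so only
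$\eps=\pm2$ has to be treated. For $A=1$ the triple is then $\{k-2,k+2,4k\}$
with $k=K+\eps$, and Fujita \cite{Fu} proved that $4k(k^2-1)$ is its only
extension. As in \cite{CFM}, we therefore take $A\ge2$.

For $\eps>0$, small and very large values of $A$ had been settled in
\cite{HT,FHT}. The proof in \cite{CFM} combines a refinement of Rickert's
theorem \cite{R}, Laurent's bound for two logarithms \cite{Lau}, Matveev's
bound for three logarithms, and earlier results on the initial terms of Pell
sequences. An auxiliary computation of more than thirty hours is followed by a
Baker--Davenport reduction lasting three months. Recently Dujella, Kazalicki
and Slijep\v{c}evi\'c \cite{DKS} proved that every $D(1)$-quadruple is
regular, by means of three determinants and a large computation. Their theorem
contains the case $\eps=\pm1$, but not the case $\eps=\pm2$ with $K$ odd.

Our contribution is a proof from first principles of the next statement.

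\begin{thm}\label{thm:red}
In the situation of Theorem~\ref{thm:main}, suppose that $\eps=\pm2$, $A\ge2$
and $d\ne d_+$. Then
\[
A<2000,\qquad K<K_0(A):=\frac{40(A+2)^3}{A^2}\,e^{7/A},\qquad \log d<10^{11}.
\]
\end{thm}

This replaces everything in \cite{CFM} that precedes the last machine run. As
$K_0(A)$ is close to $40(A+13)$ for large $A$, about $8\cdot10^7$ pairs
$(A,K)$ remain for each sign of $\eps$, against more than $9\cdot10^8$ there.

\emph{We fall short of an independent proof of Theorem~\ref{thm:main}.} We
have not found an argument by hand for the finitely many remaining cases, and
we have not repeated their verification. For them, Section~\ref{sec:pr} quotes
two published computations, one of which is the last run of \cite{CFM}. The
proof of Theorem~\ref{thm:red} depends on neither.

That proof has two main steps. In Section~\ref{sec:R} we form one integer from
three residues. The integrals are in essence those of Rickert, and the way of
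weighting the residues appears in \cite[Section~8]{DKS}. The point that we
have not seen elsewhere is that this integer is a sum of three positive terms.
No independence of approximations has to be proved. Moreover, no power of $2$
occurs in the denominators, and no estimate involving primes is needed. In
Section~\ref{sec:det} a single interpolation determinant does the work of both
Laurent's and Matveev's theorems. The two signs of $\eps$ are treated
together.

From now on $\eps=\pm2$, $A\ge2$, and
\begin{gather*}
a=K,\qquad b=A(AK+2\eps),\qquad c=(A+1)\bigl((A+1)K+2\eps\bigr),\\
r=AK+\eps,\qquad s=a+r,\qquad t=b+r.
\end{gather*}
If $\eps=-2$, then $b>0$ means $AK\ge5$. In all cases $a<b<c$, and
\[
ab+4=r^2,\quad ac+4=s^2,\quad bc+4=t^2,\quad c=s+t>4a,\quad d_+=rst.
\]
We fix positive integers $d,x,y,z$ with $ad+4=x^2$, $bd+4=y^2$, $cd+4=z^2$,
and put
\[
X=\frac{x}{\sqrt a},\quad Y=\frac{y}{\sqrt b},\quad Z=\frac{z}{\sqrt c},\quad
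\alpha=\frac{s+\sqrt{ac}}2,\quad \beta=\frac{r+\sqrt{ab}}2,\quad
\mu=\sqrt{\frac ab}.
\]
Since $X^2=d+4/a$, and similarly for $Y$ and $Z$, we have $X>Y>Z>\sqrt d$.

\section{A substitute for Rickert's theorem}\label{sec:R}

\begin{prop}\label{pr:R}
Suppose $K\ge12$, and put $P=4K(A+2)^3$, $L=A^2K^2/10$. Then
\[
\log x\,\log(L/P)<3\log P\,\log L.
\]
\end{prop}

\begin{proof}
Let $n\ge0$ be the even integer with $L^n\le x<L^{n+2}$. Put
\[
Q(W)=W(KW+2\eps),\quad G(W)=(W-A)(W-A-1),\quad
f=\frac{W^nQ^{n+4}}{G^{n+3}\sqrt Q}.
\]
The square root is taken outside the segment $\Sigma$ joining the zeros of
$Q$, with $\sqrt Q\sim\sqrt K\,W$ at infinity. Let $R_a$ be the coefficient of
$1/W$ in the expansion of $f$ at infinity, and let $R_b$, $R_c$ be the
residues of $f$ at $A$, $A+1$. Contracting a large circle gives
\begin{equation}\label{eq:res}
R_a=R_b+R_c+I,\qquad
I=\frac1\pi\int_\Sigma\frac{W^nQ^{n+4}}{G^{n+3}}\,\frac{dW}{\sqrt{|Q|}}.
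\end{equation}

\emph{Integrality.} The number $R_b$ is the coefficient of $w^{n+2}$ in
\begin{equation}\label{eq:Rb}
-(A+w)^n\,Q(A+w)^{n+7/2}\,(1-w)^{-n-3}.
\end{equation}
With $T=w/b$ we have $Q(A+w)=b+2rw+aw^2=b\bigl((1+rT)^2-4T^2\bigr)$. As
$\sqrt{1+4T}\in\bZ[[T]]$, it follows that
$Q(A+w)^{n+7/2}\in b^{n+7/2}\,\bZ[[w/b]]$. Hence $R_b\in\sqrt b\,\bZ$. In the
same way $Q(A+1+w)=c+2sw+aw^2$ gives $R_c\in\sqrt c\,\bZ$. Finally, $R_a$ is
the coefficient of $w^{n+2}$ in
\begin{equation}\label{eq:Ra}
K^{n+7/2}(1+2\eps w/K)^{n+7/2}(1-Aw)^{-n-3}\bigl(1-(A+1)w\bigr)^{-n-3},
\end{equation}
so $R_a\in\sqrt a\,\bZ$. Therefore
\[
N=XR_a-YR_b-ZR_c\in\bZ.
\]

\emph{Positivity.} We have $I>0$, because $n$ is even and $G>0$ on $\Sigma$.
The coefficients $\binom{n+7/2}{i}$ are positive for $0\le i\le n+2$, and both
zeros of $Q$ lie to the left of $A$. Thus \eqref{eq:Rb} gives $R_b<0$. For
$\eps=2$, \eqref{eq:Ra} gives $R_a>0$. For $\eps=-2$, expand $f$ in powers of
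$w=1/(W-4/K)$ instead. With $A'=A-4/K>0$, this exhibits $R_a$ as the
coefficient of $w^{n+2}$ in
\[
K^{n+7/2}(1+4w/K)^{2n+7/2}(1-A'w)^{-n-3}\bigl(1-(A'+1)w\bigr)^{-n-3},
\]
which is again positive. By \eqref{eq:res},
\[
N=(X-Z)R_a-(Y-Z)R_b+ZI>0.
\]

\emph{Size.} Using \eqref{eq:res} once more, we obtain
\begin{equation}\label{eq:N}
1\le N=(X-Y)R_b+(X-Z)R_c+XI<(X-Z)|R_c|+XI.
\end{equation}
On $\Sigma$ we have $|Q|\le4/K$, $|WQ|\le256/(27K^2)<10/K^2$ and
$G\ge(A-\frac13)(A+\frac23)>A^2$. Since
$\int_\Sigma dW/\sqrt{|Q|}=\pi/\sqrt K$,
\[
XI\le\frac{256\,x}{K^5A^6L^n}=\frac{2.56}{KA^2}\cdot\frac{x}{L^{n+2}}<\frac12.
\]
On the circle $|W-A-1|=\frac12$ we have $|W|\le A+2$, $|Q|\le K(A+2)^2$ and
$|G|\ge\frac14$. Hence $|R_c|\le\sqrt K\,P^{n+3}/\bigl(2(A+2)^2\bigr)$. Also
$X-Z<(X^2-Z^2)/X<4/(x\sqrt K)$, so $(X-Z)|R_c|<P^{n+3}/(2x)$.
Now \eqref{eq:N} forces $x<P^{n+3}$, and the claim follows from
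$n\le\log x/\log L$.
\end{proof}

\section{Auxiliary results on Pellian equations}\label{sec:aux}

The results of this section are versions of known ones (see
\cite{HT,FHT,CFM}). We include direct proofs that cover all our triples.

Let $p<q$ and $g$ be positive integers with $pq+4=g^2$. Then $q\ge4$ and
$3\le g\le q$. Call a pair of integers $(u,v)$ \emph{admissible} if $u>0$,
$u^2=pD+4$ and $v^2=qD+4$ for some integer $D$. For such a pair and $k\in\bZ$,
define $u_k$, $v_k$ by
\[
u_k\sqrt q\pm v_k\sqrt p=(u\sqrt q\pm v\sqrt p)\,\theta^{\pm k},\qquad
\theta=\frac{g+\sqrt{pq}}2 .
\]

\begin{lem}\label{le:orb}
Every $(u_k,v_k)$ is admissible, $u_{k+2}\equiv u_k\pmod p$, and
$v_{k+2}\equiv v_k\pmod q$. The sequence $(v_k)$ is increasing, and for some
$k$ we have
\[
v_k^2\le\frac{q(q-p)}{g+2}<\frac{q^2}4.
\]
\end{lem}

\begin{proof}
The numbers $u\sqrt q\pm v\sqrt p$ have positive sum and product $4(q-p)$, so
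both are positive. Hence $u_k>0$ and $(v_k)$ increases. The pairs
$(u_{\pm1},v_{\pm1})$ and their values of $D$ are given by
\[
u_{\pm1}=\frac{gu\pm pv}2,\quad v_{\pm1}=\frac{gv\pm qu}2,\quad
D_{\pm1}=p+q+D+\frac{pqD\pm guv}2 .
\]
These are integers, since $g\equiv pq$, $u\equiv pD$, $v\equiv qD\pmod2$.
Moreover $u_1-u_{-1}=pv$ and $v_1-v_{-1}=qu$. The first assertions follow by
induction. Finally, choose $k$ so that
$(u_k\sqrt q+v_k\sqrt p)/(2\sqrt{q-p})$ lies in $[\theta^{-1/2},\theta^{1/2}]$.
Then $pv_k^2\le(q-p)(g-2)=pq(q-p)/(g+2)$.
\end{proof}

\begin{lem}\label{le:cl}
There are positive integers $l\equiv m\pmod2$ such that, for some choice of
the two signs,
\[
x\sqrt b+y\sqrt a=2(\sqrt b\pm\sqrt a)\beta^l,\qquad
x\sqrt c+z\sqrt a=2(\sqrt c\pm\sqrt a)\alpha^m.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{le:orb} with $(p,q)=(b,c)$ and $(u,v)=(y,z)$. It gives a term
with $0\le cD+4\le c(c-b)/(t+2)$. The difference
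\[
(t+2)-(c-b)=(A^2-A-1)K+(2A-1)\eps+2
\]
is nonnegative unless $(a,b,c)=(3,4,15)$, and in that case the bound reads
$15D+4\le16.5$. So $D=0$, and $(y,z)$ is reached from $(2,\pm2)$ in some number
$n$ of steps. One step leads from $(2,\pm2)$ to $(t\pm b,c\pm t)$, while
$t\equiv r\pmod b$ and $t\equiv-s\pmod c$.

Let now $p=a$, $u=x$, and let $(q,g,v)$ be $(b,r,y)$ or $(c,s,z)$. The
congruences of Lemma~\ref{le:orb} for the pair $(b,c)$ give the case $k=0$ of
\begin{equation}\label{eq:cong}
v_k\equiv\begin{cases}\pm2\pmod q&\text{if $k\equiv n\pmod 2$},\\
\pm g\pmod q&\text{otherwise}.\end{cases}
\end{equation}
It suffices to check $k=1$ as well. If $v=\pm2+qw$, then $d\equiv qw$ and
$u\equiv gw\pmod2$, so $v_1=\pm g+q(gw+u)/2\equiv\pm g\pmod q$. If
$v=\pm g+qw$, then $d\equiv a+qw$ and $u\equiv a+gw\pmod2$, so
$v_1=\pm2+q(\pm a+gw+u)/2\equiv\pm2\pmod q$. This proves \eqref{eq:cong}.

Take $k$ with $|v_k|<q/2$. If $k\equiv n\pmod2$, then $v_k=\pm2$. Otherwise
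$|v_k|$ is $g$ or $q-g$. The first value would give $u_k^2=a^2+4$, which is
impossible. The second gives $u_k=g-a$, and then one of $v_{k-1}$, $v_{k+1}$
equals $\pm2$. Thus $(u_j,v_j)=(2,\pm2)$ for some $j\equiv n\pmod2$. As
$v_0>2$, we have $j<0$, and $-j$ is the required exponent.
\end{proof}

We shall twice use the estimate
\begin{equation}\label{eq:close}
0<\log\frac\alpha\beta=\int_r^s\frac{d\xi}{\sqrt{\xi^2-4}}
<\frac a{\sqrt{ab}}=\mu.
\end{equation}

\begin{lem}\label{le:gap}
If $d\ne d_+$, then $d>d_+$ and
\[
x>\frac{\alpha^m}2,\qquad x>(1-\mu)\beta^{m+2},\qquad
m>\frac1\mu\log\frac{(1-\mu)\beta^2}2 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{le:cl} we have $x=U_l^\pm=V_m^\pm$, with independent signs,
where
\begin{align*}
U_k^\pm&=(1\pm\mu)\beta^k+(1\mp\mu)\beta^{-k},\\
V_k^\pm&=\bigl(1\pm\sqrt{a/c}\bigr)\alpha^k+\bigl(1\mp\sqrt{a/c}\bigr)\alpha^{-k}.
\end{align*}
In particular $\alpha^m/2<x<2\alpha^m$. If $m=1$, then $x=s\pm a$, and $bd+4$
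equals $(b+2r)^2-12$ or $b^2+4$. Neither is a square, so $m\ge2$.

Clearly $U_k^-<U_k^+$ and $V_k^-<V_k^+$ for $k\ge1$. The increasing sequences
$(U_k^+)_{k\ge0}$ and $(V_k^-)_{k\ge0}$ begin with $2,s,rs-2$ and $2,r,rs-2$.
The quotients of their consecutive terms evolve by $\xi\mapsto r-1/\xi$ and
$\xi\mapsto s-1/\xi$, respectively. By induction
$U_k^+/U_{k-1}^+<V_k^-/V_{k-1}^-$ for $k\ge2$, whence $U_k^+<V_k^-$ for
$k\ge3$.

Since $ad_++4=(rs-2)^2$ and $x\ge V_2^-$, we get $d>d_+$. If $l\le m$, then
\[
x\le U_l^+\le U_m^+\le V_m^-\le x,
\]
which forces $m=2$ and $x=rs-2$, that is, $d=d_+$. Hence $l\ge m+2$ and
$(1-\mu)\beta^{m+2}<x<2\alpha^m$. Now apply \eqref{eq:close}.
\end{proof}

\section{Application of the hypergeometric method}\label{sec:hg}

\begin{prop}\label{pr:K}
If $d\ne d_+$, then $K<K_0(A)$.
\end{prop}

\begin{proof}
Suppose $K\ge K_0(A)$. Then $K>300$ and $\log(L/P)\ge7/A$, so
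Proposition~\ref{pr:R} gives $\log x<\frac37A\log^2L$.

On the other hand, $1/\mu\ge A-4/K>0.99A$. Thus $1-\mu>0.49$ and
$\beta^2>ab>0.98A^2K^2$, so that $(1-\mu)\beta^2/2>L$. Lemma~\ref{le:gap}
gives $m>0.99A\log L$ and $x>\beta^m>L^{m/2}$. Hence $\log x>0.49A\log^2L$,
a contradiction.
\end{proof}

\section{Application of an interpolation determinant}\label{sec:det}

We follow Laurent's method \cite{Lau}, with a zero estimate as in \cite{LMN}.
The use of the ratio $\rho$ below as a generator, the expansion in Chebyshev
polynomials, and the idea of a grid adapted to two close units are found in
\cite{DKS}. For $D(1)$-triples with $c\ge10^{12}$, that paper obtains a better
constant than ours by a longer argument.

None of $ab$, $ac$, $bc$ is a square, so $F=\bQ(\sqrt{ab},\sqrt{ac})$ has
degree $4$. Let $\sigma_1$ be the automorphism changing the signs of both
square roots. Let $\sigma_2$ change the sign of $\sqrt{ac}$ only, and
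$\sigma_3$ that of $\sqrt{ab}$ only. Put
\[
\rho=\frac{X+Y}{X+Z}=\frac{\rho_1}{\rho_2},\qquad
\rho_1=x\sqrt{bc}+y\sqrt{ac},\qquad \rho_2=x\sqrt{bc}+z\sqrt{ab},
\]
\[
E=\log\frac{X+Y}{X-Z},\qquad
\kappa=\frac{X^2-Y^2}{X^2-Z^2}=\frac{c(b-a)}{b(c-a)}<1 .
\]
Then $\sigma_1\rho=\kappa/\rho$, $\sigma_2\rho=e^E$ and
$\sigma_3\rho=\kappa e^{-E}$. The algebraic integers $\rho_1$, $\rho_2$ have
norms $16c^2(b-a)^2$ and $16b^2(c-a)^2$, so
\begin{equation}\label{eq:norm}
\kappa^{-2}\,\mathrm N_{F/\bQ}(\rho_1\rho_2)=256\,b^4(c-a)^4<(2c)^8.
\end{equation}
From $X^2-Z^2<4/a$ we get $e^E>a(X+Y)(X+Z)/4$. From $X<3\sqrt d<Y+2Z$ we get
\[
(\rho-1)e^E=\frac{Y^2-Z^2}{X^2-Z^2}\cdot\frac{X+Y}{Y+Z}<2.
\]
Consequently
\begin{equation}\label{eq:E}
e^E>\max\{d,\,x^2/4\},\qquad 0<\log\rho<2e^{-E}.
\end{equation}

\begin{prop}\label{pr:det}
Let $p$, $q$ be positive integers with $|q\log\beta-p\log\alpha|\le1/1990$.
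Put $\omega=p\log\alpha+q\log\beta$ and $H=\max\{15,\log2c\}$. Then
$E<1600\,\omega H$.
\end{prop}

\begin{proof}
The unit $\eta=\beta^q\alpha^{-p}$ satisfies $\sigma_1\eta=1/\eta$,
$\sigma_2\eta=e^\omega$ and $\sigma_3\eta=e^{-\omega}$. In particular
$\eta\ne1$. Put $\delta=|\log\eta|$. Then
$1\le|\mathrm N_{F/\bQ}(\eta-1)|<1.01\,\delta^2e^\omega$, so $\omega>15$.

Suppose that $M:=E/\omega\ge1600H$, and set
\[
k=\lfloor M/156\rfloor,\quad R=13k+12,\quad J=\lfloor2\omega\rfloor,\quad
S=2J+1,\quad N=13Sk.
\]
Then $k\ge153$, $S\ge61$ and $|S-4\omega|\le1$, from which
\begin{equation}\label{eq:par}
\begin{gathered}
12\le\frac{M}{13k}=\frac{SM}N<12.1,\qquad R+1<1.007\cdot13k,\\
N>10^5,\qquad 2.9<E/N<3.1.
\end{gathered}
\end{equation}

\emph{A nonzero determinant.} Consider the $SR$ pairs of integers $(n,j)$ with
$|j|\le J$ and $-R/2\le n-jM<R/2$. Their first coordinates are distinct, and
$|n|\le SM/2$. Put $w=w(n,j)=\eta^n\rho^{-j}$. Form the matrix with entries
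\[
\binom nh w^\lambda,
\]
whose rows are indexed by these pairs and whose $N$ columns are indexed by the
integers $0\le h<Sk$, $|\lambda|\le6$. We claim that its rank is $N$.

Otherwise there are polynomials $P_\lambda$ of degree less than $Sk$, not all
zero, with $\sum_\lambda P_\lambda(n)w^\lambda=0$ for every pair. Let
$\Lambda=\{\lambda:P_\lambda\ne0\}$, and consider the polynomial
\[
\det\bigl(P_\lambda(\xi+i)\,\eta^{\lambda i}\bigr)_{0\le i<|\Lambda|,\
\lambda\in\Lambda}
\]
in $\xi$. Its degree is less than $N$. It is not zero, since its leading
coefficient is the product of those of the $P_\lambda$ and the Vandermonde
determinant of the $\eta^\lambda$. But it vanishes at the $13k$ smallest values
of $n$ belonging to each $j$, because there $(w^\lambda)_{\lambda\in\Lambda}$
lies in the kernel of the matrix. This gives $N$ zeros, a contradiction. Fix a
nonzero $N\times N$ minor $\Delta\in F$.

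\emph{The denominator.} A term in the expansion of $\Delta$ matches the rows
with the columns. Summing over the columns, we have $\sum\lambda^2=14N$ and
$\sum|\lambda|<3.24N$. Summing over the rows, we have
\[
\sum j^2\le\frac{SR\cdot S^2}{12},\qquad
\sum(n-jM)^2\le\frac{SR\,(R+1)^2}{12}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:par}, every matching satisfies
\begin{equation}\label{eq:CS}
\Bigl|\sum\lambda j\Bigr|<1.09NS<\frac{13.2N^2}M,\qquad
\Bigl|\sum\lambda(n-jM)\Bigr|<0.091NM.
\end{equation}
Let $\Omega$ be the largest value of $|\sum\lambda j|$. Then
$(\rho_1\rho_2)^\Omega\Delta$ is a nonzero algebraic integer, and
\eqref{eq:norm} yields
\begin{equation}\label{eq:low}
\kappa^{2\Omega}\,|\mathrm N_{F/\bQ}(\Delta)|\ge e^{-8\Omega H}\ge e^{-0.066N^2}.
\end{equation}

\emph{The conjugates.} Put $T=SM/4<3.025N$, and write $n=T(\zeta+\zeta^{-1})$
with $|\zeta|=1$. Let $\varphi_0=1$ and $\varphi_h=\zeta^h+\zeta^{-h}$ for
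$h\ge1$. Then $|\varphi_h|\le2$, and $T^h\varphi_h$ is a monic polynomial of
degree $h$ in $n$. Column operations give, for each automorphism $\sigma$,
\[
\sigma\Delta=\Gamma\det\bigl(\varphi_h\,(\sigma w)^\lambda\bigr),\qquad
\Gamma=\prod_{h<Sk}\Bigl(\frac{T^h}{h!}\Bigr)^{13}.
\]
As $h!\ge(h/e)^h$ and $1<T/(Sk)<40$, we have
\[
\log\Gamma\le13\int_0^{Sk}h\log\frac{eT}h\,dh
=\frac{N^2}{26}\Bigl(\log\frac T{Sk}+\frac32\Bigr)<0.2N^2.
\]
Next, $|\log w|\le2\delta T+2Je^{-E}<0.0031N$ by \eqref{eq:E}, and
\[
\sigma_1w=\kappa^{-j}w^{-1},\qquad \sigma_2w=e^{\omega(n-jM)},\qquad
\sigma_3w=\kappa^{-j}e^{-\omega(n-jM)}.
\]
Estimating term by term with the help of \eqref{eq:CS}, we find
\begin{equation}\label{eq:conj}
\kappa^{2\Omega}\,|\sigma_1\Delta\cdot\sigma_2\Delta\cdot\sigma_3\Delta|
\le(2^NN!\,\Gamma)^3\exp(0.011N^2+0.182NE).
\end{equation}

\emph{The size of $\Delta$.} The function
$f_{h\lambda}(\zeta)=\varphi_h\,\eta^{\lambda T(\zeta+1/\zeta)}$ is holomorphic
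for $\zeta\ne0$ and invariant under $\zeta\mapsto1/\zeta$. For
$1\le|\zeta|\le e^4$ it is bounded by
\[
B_{h\lambda}=2\exp(4h+54.7\,|\lambda|\delta T).
\]
By Cauchy's inequality,
$f_{h\lambda}=B_{h\lambda}\sum_{\nu\ge0}e^{-4\nu}c_{h\lambda\nu}\varphi_\nu$
with $|c_{h\lambda\nu}|\le1$. Moreover
\[
\prod B_{h\lambda}\le2^N\exp(0.154N^2+0.27N^2).
\]
We have $\varphi_hw^\lambda=f_{h\lambda}(\zeta)\rho^{-\lambda j}$, and
$|\rho^{-\lambda j}-1|\le24Je^{-E}\le Ne^{-E}$ by \eqref{eq:E}. After the
columns are divided by the $B_{h\lambda}$, each row of the matrix
$(\varphi_hw^\lambda)$ therefore has the form
\[
\sum_{\nu\ge0}e^{-4\nu}\varphi_\nu\,\mathbf c_\nu+Ne^{-E}\,\mathbf e .
\]
Here the vectors $\mathbf c_\nu$ and $\mathbf e$ have entries of modulus at
most $1$, and the $\mathbf c_\nu$ do not depend on the row.

Expand the determinant by multilinearity, and fix the set of $i$ rows in which
some $\mathbf c_\nu$ is chosen. Only distinct indices $\nu_1,\dots,\nu_i$
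contribute. The sum of $2^ie^{-4(\nu_1+\dots+\nu_i)}$ over these is at most
\[
2^i\,i!\,e^{-2i(i-1)}(1-e^{-4})^{-i}\le(16N)^ie^{-2i^2}.
\]
There are $2^N$ sets of rows, each resulting determinant has modulus at most
$N!$, and $-2i^2-E(N-i)\le E^2/8-NE$. Hence
\begin{equation}\label{eq:small}
|\Delta|\le2^NN^{3N}\,\Gamma\exp(0.424N^2-NE+E^2/8).
\end{equation}

\emph{Conclusion.} We have $2^{4N}N!^3N^{3N}\le N^{7N}<e^{0.001N^2}$. With
$\tau=E/N$, inequalities \eqref{eq:low}, \eqref{eq:conj} and \eqref{eq:small}
give
\begin{align*}
0&\le0.066+4\cdot0.2+0.011+0.424+0.001+(0.182-1)\tau+\tau^2/8\\
&=1.302-0.818\,\tau+\tau^2/8 .
\end{align*}
The last expression is convex in $\tau$, and negative at $\tau=2.9$ and at
$\tau=3.1$. This contradicts \eqref{eq:par}.
\end{proof}

If $d\ne d_+$, then \eqref{eq:E} and Lemma~\ref{le:gap} give
\begin{equation}\label{eq:Em}
E>2m\log\alpha-\log16 .
\end{equation}

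\begin{prop}\label{pr:A}
If $d\ne d_+$, then $A<2000$.
\end{prop}

\begin{proof}
Suppose $A\ge2000$. Then $1/\mu\ge\sqrt{A(A-4)}>1997$, $c<2b$, and
$H=\log2c>15$. By \eqref{eq:close}, Proposition~\ref{pr:det} applies with
$p=q=1$. Since $\omega<2\log\alpha$, it yields $m-1<1600H$, in view of
\eqref{eq:Em}.

However, $(1-\mu)\beta^2/2>0.4b>c/5$, so Lemma~\ref{le:gap} gives
$m>1997(H-\log10)$. The two inequalities are incompatible for $H>15$.
\end{proof}

\section{Proof of Theorem \ref{thm:red} and deduction of
Theorem \ref{thm:main}}\label{sec:pr}

To bound $d$ we apply the same determinant to a unit supplied by Dirichlet's
theorem. This way of avoiding three logarithms follows Bilu and
Bugeaud \cite{BB}, who adapted an idea of Bombieri.

\begin{proof}[Proof of Theorem \ref{thm:red}]
The first two inequalities are Propositions~\ref{pr:A} and~\ref{pr:K}. They
imply $K<40Ae^{13/A}<10^5$, so $\log\beta<\log\alpha<20$ and $H<28$. By
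Dirichlet's theorem there are positive integers $p\le1990\log\beta$ and $q$
with $|p\log\alpha-q\log\beta|\le1/1990$. For these $\omega<1.6\cdot10^6$, and
Proposition~\ref{pr:det} gives $E<7.2\cdot10^{10}$. By \eqref{eq:E} and
\eqref{eq:Em}, both $\log d$ and $m$ are less than $10^{11}$.
\end{proof}

What remains is a finite verification. It is covered by the following two
computations, both based on the reduction method of Baker and
Davenport \cite{BD}. We quote them without having rerun them.
\begin{enumerate}
\item[(C1)] There is no $D(4)$-quadruple $\{a,b,c,d\}$ with
$a<b<c<d_+<d$ and $b\le10^5$ \cite[Lemma~2.2]{BT}.
\item[(C2)] For $\eps=\pm2$, $7\le A<2000$ and $K<237A$, our triple has no
extension $d\ne d_+$ with Pell index $m<10^{16}$. This is part of the range
examined by computer at the end of \cite[Section~7]{CFM}.
\end{enumerate}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
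As explained in the introduction, we may assume $\eps=\pm2$ and $A\ge2$.
Suppose $d\ne d_+$. Then $d>d_+$, $A<2000$, $K<K_0(A)$ and $m<10^{11}$.

For $A=2,3,4,5,6$, the number $K_0(A)$ is below $22000$, $6000$, $3200$,
$2300$, $1900$, respectively. Thus $b<10^5$, contrary to (C1). For $A\ge7$ we
have $K_0(A)/A\le K_0(7)/7<237$, contrary to (C2).
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The last verification can be set up from the present paper alone. By
Lemma~\ref{le:cl}, \eqref{eq:E} and \eqref{eq:Em}, an extension $d\ne d_+$
gives a solution of
\[
0<l\log\beta-m\log\alpha+\log\frac{1\pm\sqrt{a/b}}{1\pm\sqrt{a/c}}
<32\,\alpha^{-2m},\qquad m<10^{11},
\]
with independent signs. This is the input that the reduction method requires.
For $\eps=\pm1$, the remaining $D(1)$-triples have $c<10^{12}$ and
$r<10^{10}$, so they are also among those tested in \cite[Section~9]{DKS}.

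A proof without any computation would need a further idea.
Proposition~\ref{pr:R} says nothing unless $L>P$, which requires $K>40A$, and
the argument of Proposition~\ref{pr:A} needs $A$ to be large. A pair such as
$A=K=50$ is out of reach of both.

\begin{thebibliography}{99}

\bibitem{BD} A. Baker and H. Davenport, \emph{The equations $3x^2-2=y^2$ and
$8x^2-7=z^2$}, Quart. J. Math. Oxford Ser. (2) \textbf{20} (1969), 129--137.

\bibitem{BB} Yu. Bilu and Y. Bugeaud, \emph{D\'emonstration du th\'eor\`eme de
Baker--Feldman via les formes lin\'eaires en deux logarithmes}, J. Th\'eor.
Nombres Bordeaux \textbf{12} (2000), 13--23.

\bibitem{BT} M. Bliznac Trebje\v{s}anin, \emph{Extension of a Diophantine
triple with the property $D(4)$}, arXiv:1906.03914.

\bibitem{CFM} M. Cipu, Y. Fujita and M. Mignotte, \emph{Two-parameter families
of uniquely extendable Diophantine triples}, arXiv:1611.08646.

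\bibitem{DKS} A. Dujella, M. Kazalicki and S. Slijep\v{c}evi\'c,
\emph{Determinants and the regularity of Diophantine quadruples},
arXiv:2612.32603.

\bibitem{FHT} A. Filipin, B. He and A. Togb\'e, \emph{On a family of
two-parametric $D(4)$-triples}, Glas. Mat. Ser. III \textbf{47} (2012), 31--51.

\bibitem{Fu} Y. Fujita, \emph{The unique representation $d=4k(k^2-1)$ in
$D(4)$-quadruples $\{k-2,k+2,4k,d\}$}, Math. Commun. \textbf{11} (2006),
69--81.

\bibitem{HT} B. He and A. Togb\'e, \emph{On a family of Diophantine triples
$\{k,A^2k+2A,(A+1)^2k+2(A+1)\}$ with two parameters}, Acta Math. Hungar.
\textbf{124} (2009), 99--113; Part II, Period. Math. Hungar. \textbf{64}
(2012), 1--10.

\bibitem{Lau} M. Laurent, \emph{Linear forms in two logarithms and
interpolation determinants II}, Acta Arith. \textbf{133} (2008), 325--348.

\bibitem{LMN} M. Laurent, M. Mignotte and Yu. Nesterenko, \emph{Formes
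lin\'eaires en deux logarithmes et d\'eterminants d'interpolation}, J. Number
Theory \textbf{55} (1995), 285--321.

\bibitem{R} J. H. Rickert, \emph{Simultaneous rational approximations and
related Diophantine equations}, Math. Proc. Cambridge Philos. Soc.
\textbf{113} (1993), 461--472.

\end{thebibliography}

\end{document}
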